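\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\iprod}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dform}{\mathcal{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The spectral gap of interacting diffusions]{The spectral gap of interacting diffusions with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian motion with a drift that is equivariant under a finite reflection group and constant on its chambers. Chatterjee and Pal proved that such a process converges to equilibrium when the potential of the drift is the gauge function of a convex polytope. We drop convexity and study the rate. Whenever an equilibrium exists, the process has exactly the same spectral gap as its projection to one chamber. In particular, named particles with rank-based drifts relax at the same rate as their spacings. Two numbers read off from the vertices of the polytope determine this gap up to a factor $25/16$, for every group and in every dimension, and the factor cannot be lowered. For the Atlas model with $N$ particles and drift $\delta$ the gap equals $\delta^2/(2N(N-1))$.
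\end{abstract}

\maketitle

\section{Introduction}

We begin with two examples. The bang-bang process
\[
dX_t=-\alpha\,\mathrm{sign}(X_t)\,dt+dW_t,\qquad \alpha>0,
\]
has spectral gap $\alpha^2/2$. So does $\abs{X_t}$. The process therefore forgets its sign at the same exponential rate as it forgets its size.

The second example consists of $N$ Brownian particles on the line with rank-based drifts,
\begin{equation}\label{ranksde}
dX_t(i)=\sum_{j=1}^N\delta_j1\{X_t(i)=X_t[j]\}\,dt+dW_t(i),\qquad 1\le i\le N,
\end{equation}
where $X_t[1]\le\dots\le X_t[N]$ are the ordered positions. Let $\bar\delta$ be the average of the $\delta_j$, and put $a_j=\sum_{i\le j}(\delta_i-\bar\delta)$. Pal and Pitman \cite{PP} showed that the spacings have an equilibrium exactly when $a_1,\dots,a_{N-1}$ are positive, and that it is a product of Exponential laws with rates $2a_j$. The named particles, seen from their center of mass, have more to do before they reach equilibrium: they must also mix over $N!$ orderings, by exchanges between neighbors only. One may ask whether this slows them down, and how the rate depends on the drifts.

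Chatterjee and Pal placed both examples in the class of diffusions
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dW_t
\end{equation}
on $\rr^n$ whose drift is constant on each of finitely many cones. Their main result is the following.

\begin{thm}[Proposition 2 in \cite{CP}]\label{thmCP}
Let $b$ be equivariant under a finite irreducible group $G$ of orthogonal matrices. Suppose that $k(x)=-\iprod{x,b(x)}$ equals $\max_{A\in G}\iprod{A\lambda,x}$ for some $\lambda\ne0$. Then the law of $X_t$ converges in total variation to a reversible probability measure. If $G$ is generated by reflections, then $n$ piecewise linear functions of the position are iid Exponential under this measure.
\end{thm}

The hypothesis forces $k$ to be convex. For \eqref{ranksde} it requires $\delta_1\ge\dots\ge\delta_N$, and it is noted in \cite{CP} that this is more than recurrence needs. The conclusion contains no rate. We remove the convexity and study the rate.

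Let $G$ be a finite group generated by orthogonal reflections of $\rr^n$, with no nonzero fixed vector. It need not be irreducible. Choose unit simple roots $\eta_1,\dots,\eta_n$, with reflections $s_1,\dots,s_n$ and dual basis $\omega_1,\dots,\omega_n$. The fundamental chamber is $F=\{x:\iprod{\eta_i,x}>0\text{ for all }i\}$, and its $i$th \emph{wall} is $\overline F\cap\eta_i^\perp$. Every orbit meets $\overline F$ in one point, and we write $x^+$ for the point in the orbit of $x$. See \cite{H} for these facts.

The general equivariant drift that is constant on chambers is given by an arbitrary vector $\lambda$:
\begin{equation}\label{model}
\lambda=\sum_{i=1}^n\alpha_i\eta_i,\qquad b=-A\lambda\ \text{ on }AF,\qquad k(x)=\iprod{\lambda,x^+}.
\end{equation}
Then $b=-\nabla k$ almost everywhere. The reflection case of Theorem \ref{thmCP} corresponds to $\lambda\in\overline F\setminus\{0\}$. We call $Y_t=X_t^+$ the \emph{folded} process. In the examples it is $\abs{X_t}$ and the vector of ordered, centered particles.

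When all $\alpha_i$ are positive, let $\mu$ be the probability measure with density proportional to $e^{-2k}$, and let $\dform(f)=\frac12\int\abs{\nabla f}^2d\mu$. The spectral gap of $X$ is
\[
\gamma=\inf_f\frac{\dform(f)}{\Var_\mu(f)}.
\]
Restricting the infimum to $G$-invariant functions gives the spectral gap $\gamma_0$ of $Y$. Restricting it to functions that sum to zero on every orbit gives a number $\gamma_1$, the rate at which $X$ forgets its chamber. Clearly $\gamma=\min(\gamma_0,\gamma_1)$.

The body $\{k\le1\}$, which need not be convex, is the union of the images under $G$ of the simplex with vertices $0$ and $v_i=\omega_i/\alpha_i$, $1\le i\le n$. Put
\begin{equation}\label{RS}
R=\max_i\abs{v_i},\qquad S=\max_{\abs z=1}\Bigl(\sum_{i=1}^n\iprod{z,v_i}^2\Bigr)^{1/2}.
\end{equation}
Thus $R$ is the outer radius of the body, $S^2$ is the top eigenvalue of the Gram matrix of the $v_i$, and $R\le S$.

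\begin{thm}\label{main}
Let $X$ solve \eqref{sde} with the drift \eqref{model}.
\begin{enumerate}
\item $X$ is positive recurrent if all $\alpha_i$ are positive. It is null recurrent if all $\alpha_i$ are nonnegative and exactly one or two of them vanish. Otherwise it is transient. In the first case its invariant law is $\mu$, under which the variables $\xi_i=2\alpha_i\iprod{\eta_i,x^+}$ are iid Exponential with rate one.
\end{enumerate}
Suppose from now on that all $\alpha_i$ are positive.
\begin{enumerate}
\setcounter{enumi}{1}
\item The three rates coincide: $\gamma=\gamma_0=\gamma_1$.
\item Their common value satisfies
\begin{equation}\label{bounds}
\max(S,2R)\;\le\;\sqrt{2/\gamma}\;\le\;S+\frac{R^2}{S}.
\end{equation}
\item There is a constant $C=C(G,\lambda)$ such that the transition probabilities satisfy
\[
\norm{P_t(x,\cdot)-\mu}_{\mathrm{TV}}\le Ce^{k(x)}e^{-\gamma t}\qquad\text{for all }x\in\rr^n,\ t\ge0.
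\]
No larger exponent is possible, even if $Ce^{k(x)}$ is replaced by an arbitrary finite measurable function of $x$.
\end{enumerate}
\end{thm}

The ratio of the two ends of \eqref{bounds} is at most $5/4$, so $\gamma$ is determined up to a factor $25/16$. The ratio tends to one when $R/S$ tends to $0$ or to $1$. In Subsection \ref{examples} we show that no estimate in terms of $R$ and $S$ can achieve a factor smaller than $25/16$.

We do not have a closed formula for $\gamma$ for general $\lambda$. We do have one for the best known member of the family, the Atlas model, in which only the lowest particle has a drift.

\begin{thm}\label{atlas}
Let $N\ge2$, $\delta_1=\delta>0$ and $\delta_2=\dots=\delta_N=0$ in \eqref{ranksde}. The centered named particles and their spacings both have spectral gap
\[
\frac{\delta^2}{2N(N-1)}.
\]
\end{thm}

Parts (2) and (3) of Theorem \ref{main} and Theorem \ref{atlas} are the contributions of this paper. Part (1) is routine, and its positive recurrent case is essentially contained in Williams \cite{W} and Pal and Pitman \cite{PP}. We derive it from a classification that needs no symmetry (Proposition \ref{trichotomy}), and which therefore also replaces the sufficient condition of Theorem \ref{thmCP} for groups that are not generated by reflections.

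The earlier explicit rates that we know for these models are one-sided bounds for the ordered particles or their spacings. The closest is due to Jourdain and Malrieu \cite{JM}. They treat rank-based drifts derived from a uniformly convex flux, with exchangeable initial laws, and bound the gap by the least eigenvalue of a tridiagonal matrix. In our notation their tensorization argument gives $\gamma_0\ge1/(2S^2)$. The bound in \eqref{bounds} is better by a factor between one and four, and by part (2) it applies to the named particles. Ichiba, Pal and Shkolnikov \cite{IPS} prove a Poincar\'e inequality for the spacings for all positive $a_j$. For the Atlas model it gives a gap of order at least $\delta^2N^{-4}$. Banerjee and Budhiraja \cite{BB} obtain Wasserstein rates, without assuming reversibility, and a relaxation time $O(N^6\log^2N)$ for the standard Atlas model. The Atlas equilibrium is an orthogonal projection of a product of Exponential laws, which gives $\gamma\ge\delta^2/(2N^2)$ at once. The point of Theorem \ref{atlas} is thus the exact value.

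When $k$ is convex, the recent solution of the Kannan--Lov\'asz--Simonovits conjecture applies; see Bizeul, Klartag and Lehec \cite{BKL} and Balasubramanian and Kasiviswanathan \cite{BK}, where the concurrent work of Song and Zhang is also described. For irreducible $G$ the covariance of $\mu$ is a multiple $\sigma^2$ of the identity, and \cite{BK} gives $1/50\le\gamma\sigma^2\le1/2$. This fixes $\gamma$ up to a factor $25$. It does not extend beyond the convex case: if one $\alpha_i$ tends to zero, then $n\sigma^2\sim R^2/2$, and \eqref{bounds} gives $\gamma\sigma^2\to1/(4n)$.

Part (2) belongs to the same family as the ordering theorem of Lieb and Mattis \cite{LM} and Aldous' spectral gap identity, proved by Caputo, Liggett and Richthammer \cite{CLR}. Caputo, Quattropani and Sau \cite{CQS} recently proved that labeled and unlabeled particles have the same gap in discrete exchange models. Our proof uses the bound on angles between fixed subspaces with which Kassabov \cite{Kas} computed the gap of the simple random walk on a Coxeter group. Products of projections like those in Lemma \ref{path} appear in the derivative flow of reflected Brownian motion; see Andres \cite{An}. Differentiating a function in order to change its symmetry type is a device of Klartag \cite{Kl}, developed by Barthe and Cordero-Erausquin \cite{BC}. Finally, the right side of \eqref{bounds} is a multidimensional form of the Poincar\'e constant $(r+1)^2/r$ of the Gamma$(r)$ law, $r\ge1$, found in Barthe and Wolff \cite{BW}.

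\subsection{Outline of the paper}
Section \ref{general} classifies recurrence and proves parts (1) and (4) of Theorem \ref{main}. Section \ref{groups} proves part (2), by comparing both $\gamma_0$ and $\gamma_1$ with the decay of the mean position $\E_xX_t$. Section \ref{cones} proves part (3). Examples follow in Subsection \ref{examples}, and the Atlas model is treated in Subsection \ref{atlascase}.

\section{Recurrence for piecewise constant drifts}\label{general}

Let $k$ be any continuous function on $\rr^n$ that is linear on each of finitely many polyhedral cones covering the space, and let $b=-\nabla k$. By Girsanov's theorem, \eqref{sde} has a weak solution, unique in law, and its law on bounded time intervals is equivalent to Wiener measure. The process is symmetric with respect to the measure $m(dx)=e^{-2k(x)}dx$. Its Dirichlet form is $\dform_m(f)=\frac12\int\abs{\nabla f}^2dm$ on the weighted Sobolev space $H^1(m)$, in which $C_c^\infty(\rr^n)$ is dense; see \cite{CP,FOT}. We write $P_t$ for the semigroup and $\gen=\frac12\Delta+\iprod{b,\nabla}$ for its generator. Both act on vector valued functions coordinatewise.

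The form is irreducible, so the process is either recurrent or transient. By \cite[Section 1.6]{FOT}, it is recurrent if and only if there are $u_r\in H^1(m)$ with $u_r\to1$ almost everywhere and $\dform_m(u_r)\to0$. A recurrent process is positive recurrent or null recurrent according as $m$ is finite or infinite.

\begin{prop}\label{trichotomy}
Let $d$ be the dimension of $Z=\{k=0\}$. If $k\ge0$ and $d=0$, then $X$ is positive recurrent. If $k\ge0$ and $d\in\{1,2\}$, then $X$ is null recurrent. In all other cases $X$ is transient.
\end{prop}

\begin{proof}
Suppose $k\ge0$ and $d\le2$. Subdivide the cones into simplicial ones. Expanding a point in the generators of its cone shows that $k(x)\ge c\operatorname{dist}(x,Z)$ for some $c>0$. Since $Z$ lies in finitely many subspaces of dimension $d$, we get $m\{\abs x\le r\}\le Cr^d$ for $r\ge1$. Let $u_r$ equal $1$ for $\abs x\le r$, equal $2-\log\abs x/\log r$ for $r\le\abs x\le r^2$, and vanish beyond. Summing over dyadic shells gives $\dform_m(u_r)=O(1/\log r)$, so $X$ is recurrent. If $d=0$, then $m$ is finite. If $d\ge1$, then $m$ is infinite, because the Lipschitz function $k$ is bounded within distance one of a ray in $Z$.

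For transience it suffices to prove
\begin{equation}\label{hardy}
\int_{\abs z\le1}u(z)^2\,dz\le C\,\dform_m(u),\qquad u\in C_c^\infty(\rr^n).
\end{equation}
Indeed, \eqref{hardy} extends to $H^1(m)$ and, by Fatou's lemma, excludes a family $u_r$ as above. For any unit vector $v$, the Cauchy--Schwarz inequality gives
\[
u(z)^2\le\int_0^\infty\abs{\nabla u(z+tv)}^2(1+t)^2\,dt.
\]
If $k(v)<0$ for some unit $v$, then $(1+t)^2\le Ce^{-2k(z+tv)}$ for $\abs z\le1$, and integration in $z$ yields \eqref{hardy}. If $k\ge0$ and $d\ge3$, then $Z$ contains a three-dimensional cone. Integrate in $z$, and also in $v$ with respect to surface measure on the unit vectors of this cone. The right side becomes $\int\abs{\nabla u}^2\psi\,dx$, where
\[
\psi(x)=\iint1\{\abs{x-tv}\le1\}(1+t)^2\,dt\,dv.
\]
Polar coordinates in three dimensions show that $\psi$ is bounded. It vanishes unless $\operatorname{dist}(x,Z)\le1$. Hence $\psi\le Ce^{-2k}$, and \eqref{hardy} follows.
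\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
On $\overline F$ we have $k(x)=\sum_i\alpha_i\iprod{\eta_i,x}$. So $k\ge0$ exactly when all $\alpha_i\ge0$, and then $d$ is the number of vanishing $\alpha_i$. Proposition \ref{trichotomy} gives the classification. The map $x\mapsto(\xi_1,\dots,\xi_n)$ takes each chamber linearly onto the positive orthant, and $2k=\sum_i\xi_i$. This gives the law of the $\xi_i$.
\end{proof}

For the rest of the paper the drift is \eqref{model}, all $\alpha_i$ are positive, and $\norm{\cdot}$ is the norm of $L^2(\mu)$. We shall repeatedly use a consequence of the spectral theorem. If $\norm{P_tf}=O(e^{-\theta t})$, or equivalently $\iprod{f,P_tf}_{\mu}=O(e^{-\theta t})$, then the spectral measure of $f$ for $-\gen$ is carried by $[\theta,\infty)$. If this holds for a dense set of $f$ in a closed $P_t$-invariant subspace, then the spectrum on that subspace lies in $[\theta,\infty)$.

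\begin{proof}[Proof of Theorem \ref{main}(4)]
Since $\abs b=\abs\lambda$, Girsanov's theorem and the Cauchy--Schwarz inequality give $P_1f(x)^2\le e^{\abs\lambda^2}\E f(x+W_1)^2$. Also
\[
2k(z)-\tfrac12\abs{z-x}^2\le2k(x)+2\abs\lambda^2,\qquad z\in\rr^n.
\]
Therefore $\abs{P_1f(x)}\le Ce^{k(x)}\norm f$. Apply this to $P_{t-1}f-\mu(f)$ with $\abs f\le1$ to obtain the bound for $t\ge1$. For $t\le1$ it is trivial.

Conversely, suppose $\norm{P_t(x,\cdot)-\mu}_{\mathrm{TV}}\le M(x)e^{-\theta t}$ with $M$ finite. If $f$ is bounded and vanishes outside a set on which $M$ is bounded, then $\int f\,(P_tf-\mu(f))\,d\mu=O(e^{-\theta t})$. The functions $f-\mu(f)$ are dense among those of mean zero, so $\theta\le\gamma$.
\end{proof}

\section{Reflection groups and the equality of the gaps}\label{groups}

\subsection{Products of projections}

Let $\rho$ be an orthogonal representation of $G$ on a finite dimensional Euclidean space $V$. Write
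\[
\pi_i=\tfrac12(I+\rho(s_i)),\qquad Q_i=I-\pi_i
\]
for the orthogonal projections onto the two eigenspaces of $\rho(s_i)$. In the defining representation on $\rr^n$, the role of $\pi_i$ is played by $p_ix=x-\iprod{\eta_i,x}\eta_i$. For $w\in V$ and $x\in\rr^n$, write
\[
w\prec x\qquad\text{if}\qquad\abs{Q_iw}\le\iprod{\eta_i,x}\ \text{ for all }i.
\]
The set of pairs $(w,x)$ with $w\prec x$ is closed and convex, so the relation is preserved by expectations.

\begin{lemma}\label{dominate}
If $w\prec x$, then $\pi_iw\prec p_ix$ for every $i$. Moreover $\abs{w-\bar w}\le\abs x$, where $\bar w$ is the projection of $w$ onto the $G$-invariant vectors.
\end{lemma}

\begin{proof}
We have $Q_i\pi_iw=0=\iprod{\eta_i,p_ix}$. Fix $j\ne i$, let $\ell$ be the order of $s_is_j$, and recall that $c:=-\iprod{\eta_i,\eta_j}=\cos(\pi/\ell)$. Since $\iprod{\eta_j,p_ix}=\iprod{\eta_j,x}+c\iprod{\eta_i,x}$, it suffices to show that
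\begin{equation}\label{dihedral}
\abs{Q_j\pi_iw}\le\abs{Q_jw}+c\abs{Q_iw}.
\end{equation}
Decompose $V$ orthogonally into irreducible representations of the dihedral group generated by $s_i$ and $s_j$. The projection $\pi_i$ kills the components on which both generators act as $-1$. Removing these components from $w$ leaves the left side of \eqref{dihedral} unchanged and does not increase the right side. On the other one-dimensional components $Q_jQ_i=0$. On a two-dimensional component the generators are reflections in lines at an angle $\pi r/\ell$ with $0<r<\ell$, so $Q_jQ_i$ has norm $\abs{\cos(\pi r/\ell)}\le c$. Now \eqref{dihedral} follows from $Q_j\pi_iw=Q_jw-(Q_jQ_i)Q_iw$.

For the second assertion, note that $w\prec x$ implies
\[
\abs w^2-\abs{\pi_iw}^2=\abs{Q_iw}^2\le\iprod{\eta_i,x}^2=\abs x^2-\abs{p_ix}^2.
\]
By the first assertion we may iterate this along any sequence of indices. Summing gives $\abs w^2-\abs{(\pi_1\cdots\pi_n)^rw}^2\le\abs x^2$ for every $r$. The product $\pi_1\cdots\pi_n$ fixes the invariant vectors and is a strict contraction on their orthogonal complement, so $(\pi_1\cdots\pi_n)^rw\to\bar w$.
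\end{proof}

The second assertion is the Coxeter case of an estimate of Kassabov \cite{Kas}. We now show that the diffusion itself applies the projections $\pi_i$, in an order that does not depend on the representation.

Start $X$ at $x\in F$. Brownian motion does not hit subspaces of codimension two, and by Girsanov's theorem neither does $X$. So almost surely $Y$ never lies on two walls at once. Let $\tau_1$ be the first time at which $Y$ hits a wall, and let $i_1$ be that wall. Inductively, let $\tau_{r+1}$ be the first time after $\tau_r$ at which $Y$ hits a wall other than $i_r$, and call that wall $i_{r+1}$. The times $\tau_r$ have no finite limit, since at such a limit $Y$ would lie on two walls. Fix $t>0$ and let $\kappa$ be the number of $r\ge1$ with $\tau_r\le t$.

\begin{lemma}\label{path}
Let $\Phi:\rr^n\to V$ be continuous, of at most linear growth, and equivariant, that is, $\Phi(Az)=\rho(A)\Phi(z)$. Then for $x\in F$,
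\[
\E_x\Phi(X_t)=\E_x\bigl[\pi_{i_1}\pi_{i_2}\cdots\pi_{i_\kappa}\Phi(Y_t)\bigr].
\]
\end{lemma}

\begin{proof}
Put $u(s,z)=\E_z\Phi(X_s)$. The process $AX$ solves the same equation as $X$, so $u(s,\cdot)$ is equivariant. In particular,
\begin{equation}\label{onwall}
u(s,z)=\pi_iu(s,z)\quad\text{if $z$ lies on wall $i$.}
\end{equation}
Let $\tau_0=0$, $\sigma_r=\min(\tau_r,t)$ and $\Pi_r=\pi_{i_1}\cdots\pi_{i_r}$, with $\Pi_0=I$. We claim that
\[
M_r=\Pi_{\min(r,\kappa)}\,u(t-\sigma_r,Y_{\sigma_r})
\]
is a martingale for the filtration $(\mathcal F_{\sigma_r})$.

On $\{\tau_r>t\}$ we have $M_{r+1}=M_r$. On $\{\tau_r\le t\}$, equation \eqref{onwall} shows that $M_{r+1}=\Pi_ru(t-\sigma_{r+1},Y_{\sigma_{r+1}})$, whether or not $\tau_{r+1}\le t$. Choose an $\mathcal F_{\sigma_r}$-measurable $A\in G$ with $X_{\sigma_r}=AY_{\sigma_r}$. The strong Markov property and equivariance give
\begin{equation}\label{step}
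u(t-\sigma_r,Y_{\sigma_r})=\E_x\bigl[u(t-\sigma_{r+1},A^{-1}X_{\sigma_{r+1}})\mid\mathcal F_{\sigma_r}\bigr].
\end{equation}
If $r=0$, then $A=I$ and $X_{\sigma_1}=Y_{\sigma_1}$, which proves the claim. Let $r\ge1$. Every boundary point of $\overline F\cup s_{i_r}\overline F$ folds onto a wall other than $i_r$, so $A^{-1}X$ stays in this set from time $\tau_r$ to time $\tau_{r+1}$. Hence $A^{-1}X_{\sigma_{r+1}}$ is either $Y_{\sigma_{r+1}}$ or $s_{i_r}Y_{\sigma_{r+1}}$. Apply $\Pi_r$ to \eqref{step} and use $\Pi_r\rho(s_{i_r})=\Pi_r$. The claim follows.

The martingale is uniformly integrable, because $\abs{M_r}\le\abs{\E_x[\Phi(X_t)\mid\mathcal F_{\sigma_r}]}$. It starts at $\E_x\Phi(X_t)$ and equals $\Pi_\kappa\Phi(Y_t)$ for $r>\kappa$.
\end{proof}

\begin{prop}\label{orbit}
Let $f$ be $1$-Lipschitz and sum to zero on every orbit. Then for $x\in F$,
\[
\frac1{\abs G}\sum_{A\in G}P_tf(Ax)^2\le\abs{\E_xX_t}^2.
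\]
\end{prop}

\begin{proof}
Let $V$ be the space of functions on $G$, with $\abs w^2=\abs G^{-1}\sum_Aw(A)^2$ and $(\rho(B)w)(A)=w(AB)$. The map $\Phi(z)=(f(Az))_{A\in G}$ is equivariant. For $z\in\overline F$,
\[
\abs{Q_i\Phi(z)}\le\tfrac12\max_A\abs{f(Az)-f(As_iz)}\le\iprod{\eta_i,z},
\]
so $\Phi(z)\prec z$. Lemma \ref{dominate} gives, along every path,
\[
\pi_{i_1}\cdots\pi_{i_\kappa}\Phi(Y_t)\prec p_{i_1}\cdots p_{i_\kappa}Y_t.
\]
Take expectations. Use Lemma \ref{path} for $\Phi$ on the left, and for the identity map of $\rr^n$ on the right. The result is $\E_x\Phi(X_t)\prec\E_xX_t$. The vector $\E_x\Phi(X_t)=(P_tf(Ax))_{A\in G}$ has no invariant component, so the second assertion of Lemma \ref{dominate} completes the proof.
\end{proof}

So far in this section we have used only that $b$ is bounded and equivariant. That it is constant on chambers enters next.

\subsection{Gradients of invariant functions}

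\begin{lemma}\label{commute}
If $f\in H^1(\mu)$ is $G$-invariant, then $\nabla P_tf=P_t\nabla f$.
\end{lemma}

\begin{proof}
For a vector field $U$ put $DU=\operatorname{div}U+2\iprod{b,U}$, so that $-D$ is the adjoint of $\nabla$ in $L^2(\mu)$. We first show that
\begin{equation}\label{bochner}
\int\sum_{i,j}\partial_iU_j\,\partial_j\Psi_i\,d\mu=\int DU\,D\Psi\,d\mu
\end{equation}
for all vector fields $U,\Psi\in H^1(\mu)$ that are equivariant in the defining representation. Both sides are continuous in $H^1(\mu)$. Approximating and averaging over $G$, we may take $U$ and $\Psi$ smooth and compactly supported. Both integrands are invariant, so it is enough to integrate over $F$. There $b$ is constant, and the field $\Xi=(U\cdot\nabla)\Psi-(D\Psi)U$ satisfies
\[
D\Xi=\sum_{i,j}\partial_iU_j\,\partial_j\Psi_i-DU\,D\Psi.
\]
By equivariance, $U$ and $\Psi$ are tangent to each wall. The walls are flat, so $(U\cdot\nabla)\Psi$ is tangent to them too, and hence so is $\Xi$. The divergence theorem now gives \eqref{bochner}.

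Let $\beta>0$ and $u=(\beta-\gen)^{-1}f$, an invariant function in $H^1(\mu)$. Since $b$ is bounded, $\Delta u=2(\beta u-f)-2\iprod{b,\nabla u}$ belongs to $L^2(\mu)$. The density of $\mu$ varies by a bounded factor on every ball of radius two. Summing the interior $H^2$ estimate for $\Delta$ over a cover by unit balls of bounded overlap shows that $U=\nabla u$ lies in $H^1(\mu)$. This field is equivariant, its Jacobian is symmetric, and $DU=2(\beta u-f)$. For equivariant $\Psi\in H^1(\mu)$, identity \eqref{bochner} therefore gives
\[
\frac12\int\sum_i\iprod{\nabla U_i,\nabla\Psi_i}d\mu=\int(\beta u-f)\,D\Psi\,d\mu=\int\iprod{\nabla f-\beta U,\Psi}d\mu.
\]
The first and last expressions are unchanged when a general field $\Psi$ is replaced by its equivariant average. So they agree for all $\Psi\in H^1(\mu)$, which means that
\[
\nabla(\beta-\gen)^{-1}f=(\beta-\gen)^{-1}\nabla f.
\]
Iterate this, use the strong convergence $(I-t\gen/r)^{-r}\to P_t$, and recall that $\nabla$ is a closed operator.
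\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Lemma \ref{commute} to $f_0(x)=\abs x^2/2$. It gives $\E_xX_t=\nabla P_tf_0(x)$ almost everywhere. By the spectral theorem on invariant functions,
\[
\int\abs{\E_xX_t}^2\mu(dx)=2\dform(P_tf_0)\le2e^{-2\gamma_0t}\dform(f_0).
\]
Integrating Proposition \ref{orbit} over $F$, we find that $\norm{P_tf}=O(e^{-\gamma_0t})$ for every Lipschitz $f$ with zero orbit sums. These functions are dense among all square integrable functions with zero orbit sums. Hence $\gamma_1\ge\gamma_0$.

Conversely, let $f\in H^1(\mu)$ be invariant with mean zero. Since $G$ fixes no nonzero vector, $\sum_A\nabla f(Ax)=\sum_AA\nabla f(x)=0$. So each coordinate of $\nabla f$ has zero orbit sums, and Lemma \ref{commute} gives
\[
\dform(P_tf)=\tfrac12\norm{P_t\nabla f}^2\le e^{-2\gamma_1t}\dform(f).
\]
It follows that the spectral measure of $f$ does not charge $(0,\gamma_1)$. It has no atom at zero, because only constants have zero energy. Hence $\gamma_0\ge\gamma_1$.
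\end{proof}

\section{Simplicial cones and Laguerre polynomials}\label{cones}

It remains to estimate $\gamma_0$, which is a question about independent Exponential variables $\xi=(\xi_1,\dots,\xi_n)$ of rate one. Let $L_0,L_1,\dots$ be the Laguerre polynomials, which are orthonormal for the Exponential law and satisfy $L_r(0)=1$. For a multi-index $m\in\{0,1,\dots\}^n$ put $L_m(\xi)=\prod_iL_{m_i}(\xi_i)$ and $\abs m=\sum_im_i$. The $L_m$ form an orthonormal basis. We write $e_i$ for the unit multi-indices.

\begin{lemma}\label{split}
Let $g=\sum_{m\ne0}g(m)L_m$ be a polynomial. Suppose $g(m)=\sum_ig_i(m)$, where each $g_i$ is finitely supported and $g_i(m)=0$ whenever $m_i=0$. Put
\[
u_i(m)=g_i(m)-g_i(m+e_i),\qquad u_i=\sum_mu_i(m)L_m.
\]
Then $\E[hg]=\sum_i\E[u_i\,\partial_ih]$ for every smooth $h$ with compact support in $[0,\infty)^n$.
\end{lemma}

\begin{proof}
For $r\ge1$ we have $L_r'-L_{r-1}'=-L_{r-1}$. So $(L_r-L_{r-1})(s)e^{-s}$ vanishes at $0$ and has derivative $-L_r(s)e^{-s}$. Integration by parts gives $\E[hL_m]=\E[(L_m-L_{m-e_i})\partial_ih]$ when $m_i\ge1$. Multiply by $g_i(m)$ and sum.
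\end{proof}

Each way of splitting the coefficients yields a Poincar\'e inequality. For the general bound we split $g(m)$ in proportion to the entries of $m$. For the Atlas model we give all of it to the largest entries.

\subsection{The general bounds}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Under $\mu$ we have $x^+=\frac12\sum_i\xi_iv_i$. For a unit vector $z$, the invariant function $\iprod{z,x^+}$ has energy $1/2$ and variance $\frac14\sum_i\iprod{z,v_i}^2$. Hence $\gamma_0\le2/S^2$.

Next choose $j$ with $\abs{v_j}=R$, and let $f=\exp(\theta\iprod{v_j,x^+})$ with $0<\theta<R^{-2}$. Then $\dform(f)=\frac12\theta^2R^2\mu(f^2)$, and
\[
\mu(f^2)=\prod_i\bigl(1-\theta\iprod{v_i,v_j}\bigr)^{-1},\qquad\mu(f)=\prod_i\bigl(1-\tfrac12\theta\iprod{v_i,v_j}\bigr)^{-1}\le2^n.
\]
As $\theta\uparrow R^{-2}$ the first product diverges. Hence $\gamma_0\le1/(2R^2)$. This proves the left inequality in \eqref{bounds}.

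For the right inequality, put $\Lambda=(S+R^2/S)^2$. Let $g$ be a polynomial of mean zero, set $\phi(m)=g(m)/\abs m$ for $m\neq0$ and $\phi(0)=0$, and use Lemma \ref{split} with $g_i(m)=m_i\phi(m)$. We claim that
\begin{equation}\label{claim}
\E\Bigl|\sum_iu_iv_i\Bigr|^2\le\Lambda\,\E g^2.
\end{equation}
Granting this, let $f\in C_c^\infty(\rr^n)$ be invariant and let $h(\xi)=f(\frac12\sum_i\xi_iv_i)$. Then
\[
\E[hg]=\tfrac12\E\Bigl\langle\nabla f,\sum_iu_iv_i\Bigr\rangle\le\tfrac12\sqrt\Lambda\,\norm{\nabla f}\,(\E g^2)^{1/2}.
\]
Taking the supremum over $g$ gives $\Var_\mu f\le\frac12\Lambda\dform(f)$, that is, $\gamma_0\ge2/\Lambda$. Together with part (2), this proves \eqref{bounds}.

To prove \eqref{claim}, write the $m$th Laguerre coefficient of $\sum_iu_iv_i$ as $y(m)-z(m)$, where
\[
y(m)=\phi(m)\sum_im_iv_i,\qquad z(m)=\sum_i\phi(m+e_i)v_i+\sum_im_i\phi(m+e_i)v_i.
\]
Clearly $\abs{y(m)}\le R\abs{g(m)}$. Bound the first sum in $z(m)$ using the definition of $S$, and the second using that of $R$. Two applications of the Cauchy--Schwarz inequality give
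\begin{align*}
\abs{z(m)}^2&\le\Bigl[S\Bigl(\sum_i\phi(m+e_i)^2\Bigr)^{1/2}+R\abs m^{1/2}\Bigl(\sum_im_i\phi(m+e_i)^2\Bigr)^{1/2}\Bigr]^2\\
&\le\bigl(S^2+\abs mR^2\bigr)\sum_i(m_i+1)\phi(m+e_i)^2.
\end{align*}
Let $\Gamma_\ell^2=\sum_{\abs m=\ell}g(m)^2$, so that $\Gamma_0=0$. For $\ell\ge1$,
\[
\sum_{\abs m=\ell-1}\sum_i(m_i+1)\phi(m+e_i)^2=\ell\sum_{\abs m=\ell}\phi(m)^2=\Gamma_\ell^2/\ell.
\]
Hence, with $c_\ell^2=(S^2+(\ell-1)R^2)/\ell$, the triangle inequality on each level gives
\[
\E\Bigl|\sum_iu_iv_i\Bigr|^2\le c_1^2\Gamma_1^2+\sum_{\ell\ge1}\bigl(R\Gamma_\ell+c_{\ell+1}\Gamma_{\ell+1}\bigr)^2.
\]
In the $\ell$th term use $(s+s')^2\le(1+t_\ell)s^2+(1+t_\ell^{-1})s'^2$ with
\[
t_\ell=\frac{S^2+\ell R^2}{\ell S^2}.
\]
For every $\ell\ge1$ the total coefficient of $\Gamma_\ell^2$ is then
\[
R^2\Bigl(1+\frac1\ell+\frac{R^2}{S^2}\Bigr)+\frac{S^2+(\ell-1)R^2}{\ell}+\frac{(\ell-1)S^2}{\ell}=S^2+2R^2+\frac{R^4}{S^2}=\Lambda.
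\]
This proves \eqref{claim}.
\end{proof}

\subsection{Examples}\label{examples}

The first three examples concern \eqref{ranksde}, centered so that it lives on the hyperplane $\sum_ix_i=0$. Here $n=N-1$, the group permutes the coordinates, and $k(x)=\sum_ja_j(x[j+1]-x[j])$. Any positive $a_1,\dots,a_{N-1}$ arise from suitable drifts. The vertex $v_j$ has $j$th spacing $1/a_j$ and all other spacings zero. Consequently
\begin{equation}\label{gram}
\iprod{v_i,v_j}=\frac{i(N-j)}{Na_ia_j}\quad(i\le j),\qquad
S^2=\max_{w_0=w_N=0}\frac{\sum_{j=1}^{N-1}w_j^2/a_j^2}{\sum_{j=1}^N(w_j-w_{j-1})^2}.
\end{equation}
The second formula comes from putting $w_j=\sum_{i>j}z_i$ in \eqref{RS}.
\medskip

\noindent\textbf{Example 1: Drifts at the two ends.}
Give the lowest particle drift $a>0$, the highest drift $-a$, and the others none. Then $a_j=a$ for all $j$, so $1/S=2a\sin(\pi/2N)$ and $R^2\le N/(4a^2)$. Since $R^2/S^2=O(1/N)$, the two ends of \eqref{bounds} merge:
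\[
\gamma=8a^2\sin^2\Bigl(\frac\pi{2N}\Bigr)\bigl(1+O(1/N)\bigr).
\]

\noindent\textbf{Example 2: The Atlas model.}
Here $a_j=\delta(N-j)/N$, and \eqref{gram} gives $R^2=N(N-1)/\delta^2$. Theorem \ref{atlas} says that $\sqrt{2/\gamma}=2R$, so the left inequality in \eqref{bounds} is an equality. The best constant in the discrete Hardy inequality is $4$, so \eqref{gram} also gives $S^2\sim4N^2/\delta^2$. Thus $S/R\to2$ as $N\to\infty$.
\medskip

\noindent\textbf{Example 3: A few weak links.}
Fix an integer $r\ge2$. Let $a_j=\sqrt N/2$ for the $r$ indices following $\lfloor N/2\rfloor$, and $a_j=N^2$ otherwise. As $N\to\infty$, the Gram matrix of those $r$ vertices tends to the matrix of ones, and the sum of the lengths of the other vertices tends to zero. So $R\to1$ and $S^2\to r$.

Let $z$ be the unit vector along one of the $r$ long vertices. Then $2\iprod{z,x^+}=\sum_i\iprod{z,v_i}\xi_i$ converges in law to a Gamma$(r)$ variable $\zeta$, with bounded exponential moments of each order less than one. The function $\varphi(s)=(s-r-1)e^{s/(r+1)}$ satisfies
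\[
\varphi''+\Bigl(\frac{r-1}s-1\Bigr)\varphi'=-\frac r{(r+1)^2}\,\varphi,
\]
so $\Var\varphi(\zeta)=r^{-1}(r+1)^2\,\E\varphi'(\zeta)^2$. Testing with $\varphi(2\iprod{z,x^+})$ gives
\[
\liminf_{N\to\infty}\frac2\gamma\ge\frac{(r+1)^2}r=\lim_{N\to\infty}\Bigl(S+\frac{R^2}S\Bigr)^2.
\]
The right inequality in \eqref{bounds} is therefore asymptotically an equality.

For $r=4$ we have $S/R\to2$ and $\gamma R^2\to8/25$. In Example 2 we also have $S/R\to2$, but $\gamma R^2=1/2$. The two limits differ by the factor $25/16$, which is therefore the best possible.
\medskip

\noindent\textbf{Example 4: Signs and ranks.}
For the group of signed permutations, $k(x)=\sum_i\lambda_i\abs x[i]$, where $\abs x[1]\le\dots\le\abs x[n]$ are the ordered absolute values. The process is positive recurrent exactly when all the sums $a_j=\sum_{i\ge j}\lambda_i$ are positive. The monotonicity $0\le\lambda_1\le\dots\le\lambda_n$ assumed in \cite{CP} is not needed. Theorem \ref{main} applies with $v_j=a_j^{-1}(0,\dots,0,1,\dots,1)$, the first $1$ being in position $j$.

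\subsection{The Atlas model}\label{atlascase}

\begin{proof}[Proof of Theorem \ref{atlas}]
By Theorem \ref{main} and Example 2, $\gamma=\gamma_0\le1/(2R^2)=\delta^2/(2Nn)$, where $n=N-1$. We must prove the reverse inequality for $\gamma_0$.

Put $\theta=2\delta/N$. The density of $\mu$ is proportional to $\exp(-\theta\sum_i(x_i-x[1]))$. So, given which particle is lowest, the distances from it to the other $n$ particles, multiplied by $\theta$, are iid Exponential with rate one. An invariant $f\in C_c^\infty$ is a smooth symmetric function $h$ of these variables, and
\[
\abs{\nabla f}^2=\theta^2\Bigl[\sum_i(\partial_ih)^2+\Bigl(\sum_i\partial_ih\Bigr)^2\Bigr]=\theta^2\iprod{K^{-1}\nabla h,\nabla h},\qquad K=I-\frac JN,
\]
where $J$ is the $n\times n$ matrix of ones. It suffices to find, for each symmetric polynomial $g$ of mean zero, a splitting as in Lemma \ref{split} for which $u=(u_1,\dots,u_n)$ satisfies
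\begin{equation}\label{atlasgoal}
N\,\E\iprod{u,Ku}\le4n\,\E g^2.
\end{equation}
Indeed, the Cauchy--Schwarz inequality and the density of symmetric polynomials then give $\Var_\mu f\le8n\dform(f)/(N\theta^2)$, and $N\theta^2/(8n)=\delta^2/(2Nn)$.

For $m\ne0$ let $t$ be the largest entry of $m$, let $p=p(m)$ be the number of entries equal to $t$, and let $q=q(m)$ be the number equal to $t-1$. Define $g_i(m)=g(m)/p$ if $m_i=t$, and $g_i(m)=0$ otherwise. Also let $g_i(0)=0$. Put $w_i(m)=g_i(m)+g_i(m+e_i)$ and
\[
T_1=4\sum_{m\ne0}\Bigl(1-\frac1{p(m)}\Bigr)g(m)^2,\qquad T_2=\sum_{i,m}w_i(m)^2.
\]
The parallelogram identity gives $\sum_m(u_i(m)^2+w_i(m)^2)=4\sum_mg_i(m)^2$. Summing over $i$, we get $\sum_i\E u_i^2=4\E g^2-T_1-T_2$. Since
\[
N\,\E\iprod{u,Ku}=n\sum_i\E u_i^2+\sum_mC_m,\qquad C_m=-\sum_{i\ne j}u_i(m)u_j(m),
\]
the bound \eqref{atlasgoal} is equivalent to
\begin{equation}\label{cross}
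\sum_mC_m\le n(T_1+T_2).
\end{equation}

By symmetry all the $u_i(0)$ are equal, so $C_0\le0$. Let $m\ne0$. Again by symmetry, $u_i(m)$ takes a common value $U_m$ at the $p$ indices with $m_i=t$. It takes the common value $V_m=-g(m+e_i)/(p+1)$ at the $q$ indices with $m_i=t-1$, and it vanishes at all other indices. Thus $C_m\le0$ if $q=0$, and otherwise
\[
C_m\le-p(p-1)U_m^2+2pq\abs{U_mV_m}.
\]
If $p\ge2$, this is at most $pq^2V_m^2/(p-1)\le4npqV_m^2$. If $p=1$, then $q\le n-1$, and it is at most $4nqV_m^2+(n-1)U_m^2/(4n)$. Therefore
\begin{equation}\label{twosums}
\sum_mC_m\le4n\sum_{m:\,q\ge1}pqV_m^2+\frac{n-1}{4n}\sum_{m:\,p=1,\,q\ge1}U_m^2.
\end{equation}

The first sum runs over the pairs $(m,i)$ with $m\neq0$ and $m_i=t-1$. A multi-index $m'$ with $p'=p(m')\ge2$ equals $m+e_i$ for exactly $p'$ such pairs, and each contributes $(p'-1)g(m')^2/p'^2$. So the first term on the right of \eqref{twosums} equals $nT_1$.

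In the second sum, let $j$ be the position of the unique largest entry of $m$. Some other entry equals $t-1$. Hence $g_j(m-2e_j)=0$ if $t\ge2$, while $g_j(m-e_j)=0$ if $t=1$. In both cases
\[
U_m=g_j(m)-g_j(m+e_j)=-w_j(m)+2w_j(m-e_j)-2w_j(m-2e_j),
\]
where the last term is omitted if $t=1$. Thus $U_m^2$ is at most $9$ times the sum of the squares of these values of $w_j$. Each line parallel to $e_j$ contains at most one such $m$, since $m_j$ must exceed the largest of the other entries by exactly one. The second sum is therefore at most $9T_2$. Finally, $9(n-1)\le4n^2$ for every $n$. This proves \eqref{cross} and the theorem.
\end{proof}

\end{document}
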